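\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\RR{\mathbb{R}}
\def\S{\mathcal{S}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\U{\mathcal{U}}
\def\e{\mathbf{e}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\adj{\operatorname{adj}}

\title{Eigenvalues of locally positive semidefinite matrices:\\ Maximal inertia and periodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A29; Secondary 14P10, 47B36}
\keywords{Locally positive semidefinite matrices, inverse eigenvalue problems, periodic Jacobi matrices, Zolotarev polynomials}

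\begin{document}
\begin{abstract}
If all $d\times d$ principal submatrices of a real symmetric $n\times n$ matrix are positive semidefinite, then the matrix has at most $n-d$ negative eigenvalues. For $d\in\{2,n-2\}$ and every $n\ge4$, we determine all spectra that reach this number. Such a description was known only for $n=4$. The criterion is expressed by a convex program over the polynomials $p$ for which $p$ and $p-1$ are both real-rooted, and the boundary spectra are attained by rational functions of periodic Jacobi matrices with closed spectral gaps. As an application we describe all spectra $(1,\dots,1,s,t)$ for $d=n-2$, which answers a question of Acevedo, Blekherman, Debus, Lee and Riener. The non-convex part of the boundary is traced by Zolotarev polynomials. We also prove that for $n\ge5$, in contrast with $n=4$, the sets of spectra for $d=2$ and $d=n-2$ are not basic semialgebraic.
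\end{abstract}
\maketitle

\section{Introduction}

A standard way to relax the constraint that a symmetric $n\times n$ matrix be positive semidefinite (psd) is to test only its $d\times d$ principal submatrices. The matrices that pass the test are called \emph{$d$-locally psd}, and they form a convex cone $\S^{n,d}$ \cite{BDMS,BDSS}. They also serve as witnesses of quantum coherence \cite{JMPP}. What the test guarantees about eigenvalues is recorded by the set $\lambda(\S^{n,d})$ of their spectra, and the basic problem is to describe this set.

Blekherman, Dey, Shu and Sun \cite{BDSS} showed that $\lambda(\S^{n,d})$ lies in the hyperbolicity cone $H(e_d)$, with equality precisely for $d\in\{1,n-1,n\}$. Kozhasov \cite{Koz} found that $\lambda(\S^{4,2})$ is not convex. Acevedo, Blekherman, Debus, Lee and Riener \cite{ABDLR} extended non-convexity to all $2\le d\le n-2$ and solved the case $(n,d)=(4,2)$: a Fischer-type inequality for $4\times4$ matrices shows that $\lambda(\S^{4,2})$ is cut out of $H(e_2)$ by $e_2^2\ge4e_4$.

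A matrix in $\S^{n,d}$ has at most $n-d$ negative eigenvalues. We say that it has \emph{maximal inertia} if it has exactly $n-d$. The counterexamples to convexity just mentioned lie in this region, and it is the only region in which the inequality $e_2^2\ge4e_4$ has any effect. For $n\ge5$ little was known about it. When $d\in\{2,n-2\}$, the spectra with two distinct values are determined in \cite[Remark~3.5]{ABDLR}, and a sharp linear bound on the spectra $(1,\dots,1,s,t)$ is announced there for $d=n-2$. Describing even this two-dimensional slice is left open in \cite[Section~5]{ABDLR}.

\subsection*{Main results}

We determine the whole region of maximal inertia for $d\in\{2,n-2\}$ and all $n$. For $\nu\in\RR^n_{>0}$ put
\[
p_\nu(z)=\prod_{k=1}^n\Bigl(1-\frac z{\nu_k}\Bigr),
\]
and call $\nu$ \emph{admissible} if all roots of $p_\nu-1$ are real. For $x\in\RR^2_{>0}$ let
\[
\F_n(x)=\{\nu\text{ admissible}\mid(\nu_1,\nu_2)=x,\ \max(x_1,x_2)\le\nu_3\le\dots\le\nu_n\}.
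\]
Our main result, Theorem~\ref{thm:n-2}, states that for $\lambda_1,\lambda_2<0<\lambda_3\le\dots\le\lambda_n$,
\begin{equation}\label{eq:main}
\lambda\in\lambda(\S^{n,n-2})\quad\Longleftrightarrow\quad
\min_{\nu\in\F_n(x)}\ \sum_{k=1}^n\frac{\nu_k}{\lambda_k}\le0\quad\text{for all }x\in\RR^2_{>0}.
\end{equation}
The minimization is a convex program in the variables $\log\nu_k$, and by homogeneity $x$ contributes a single parameter. We also parametrize the boundary and construct a matrix for every feasible spectrum. Theorem~\ref{thm:2} is the corresponding statement for $d=2$. For comparison, the criterion for $d=n-1$ and one negative eigenvalue is $\sum_k1/\lambda_k\le0$.

The proof rests on a connection with Floquet theory, developed in Section~\ref{sec:jacobi}. Admissible vectors are the antiperiodic spectra of the periodic Jacobi matrices whose periodic spectrum starts at $0$. These Jacobi matrices supply the separating inequalities, and their resolvents at closed gaps supply the extremal matrices. Section~\ref{sec:main} uses convex duality to show that the two meet.

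In Section~\ref{sec:zol} we solve the convex program when all positive eigenvalues are equal. This gives the full slice $\L_{n,n-2}$ asked for in \cite{ABDLR} (Theorem~\ref{thm:slice}). In Section~\ref{sec:basic} we show that for $n\ge5$ no finite system of polynomial inequalities cuts out $\lambda(\S^{n,2})$ or $\lambda(\S^{n,n-2})$ (Theorem~\ref{thm:basic}). So the form of the answer for $n=4$ cannot persist.

We do not describe all spectra with fewer than $n-d$ negative entries. For $d=n-2$ this leaves exactly the spectra with one negative entry, which we discuss in Section~\ref{sec:open}.

\subsection{Notation and Terminology}

Matrices are real, $n\ge4$, and $m=\lfloor(n-1)/2\rfloor$. The standard basis of $\RR^n$ is $\e_1,\dots,\e_n$, and $\mathbf1$ is their sum. As in \cite{ABDLR}, the set $\lambda(\S^{n,d})$ contains the eigenvalues of each matrix in every order, and
\[
\L_{n,d}=\{(s,t)\mid(1,\dots,1,s,t)\in\lambda(\S^{n,d})\}.
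\]
We write $e_d$ for the elementary symmetric polynomials and $H(e_d)=\{e_1\ge0,\dots,e_d\ge0\}$.

The \emph{cyclic blocks} of an $n\times n$ matrix are its principal submatrices on $\{1,2\},\dots,\{n-1,n\}$ and $\{1,n\}$. An orthonormal pair $(u,v)$ in $\RR^n$ is \emph{positive} if $u_iv_j-u_jv_i>0$ for all $i<j$. The letter $c$ always denotes a vector $(c_3,\dots,c_n)$ with $c_3\ge\dots\ge c_n>0$.

\subsection{Preliminaries}

The cone $\S^{n,d}$ is stable under conjugation by signed permutation matrices and under adding psd matrices. In particular $\lambda(\S^{n,d})+\RR^n_{\ge0}=\lambda(\S^{n,d})$ \cite{Koz}.

We use the classical trace inequality. If symmetric matrices $X,Y$ have eigenvalues $\mu_1\le\mu_2\le\cdots$ and $\mu_1'\ge\mu_2'\ge\cdots$ respectively, then
\begin{equation}\label{eq:trace}
\tr(XY)\ge\sum_k\mu_k\mu_k'.
\end{equation}
If equality holds, then $X$ minimizes $\tr(XY)$ over its orthogonal conjugacy class, and the first-order condition gives $XY=YX$.

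The next lemma links the cases $d$ and $n-d$. It is a form of the complementary minor argument used in \cite{BDSS}, and it extends \cite[Lemma~3.2]{ABDLR} to arbitrary spectra.

\begin{lemma}\label{lem:inv}
Let $1\le d\le n-1$ and let $M\in\S^{n,d}$ have maximal inertia. Then $M$ is invertible, and $-M^{-1}$ is a matrix of maximal inertia in $\S^{n,n-d}$.
\end{lemma}
\begin{proof}
The form $M$ is psd on every coordinate subspace $W$ of dimension $d$, and on no subspace of dimension $d+1$. A nonzero kernel vector $v$ would lie outside some $W$, and $M$ would be psd on $W+\RR v$. So $M$ is invertible.

Let $y\in W^\perp$ and $v=M^{-1}y$. Then $v$ is $M$-orthogonal to $W$. If $v^\top Mv>0$, then $v\notin W$ and $M$ is psd on $W+\RR v$, which is again impossible. Hence $y^\top M^{-1}y\le0$. Thus $-M^{-1}\in\S^{n,n-d}$, and it has $d$ negative eigenvalues.
\end{proof}

\section{Periodic Jacobi matrices and $2$-locally psd matrices}\label{sec:jacobi}

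By Lemma~\ref{lem:inv} it suffices to study matrices in $\S^{n,2}$ with two positive and $n-2$ negative eigenvalues. We first show that only $n$ of the $\binom n2$ constraints matter. The argument uses Lipschitz graphs, a device familiar from pseudo-hyperbolic geometry (see, e.g., \cite{DGK}).

\begin{lemma}\label{lem:cyclic}
Let a symmetric matrix $N$ have orthonormal eigenvectors $u,v$ with eigenvalues $\beta_1,\beta_2>0$, and let it be negative definite on $\{u,v\}^\perp$.
\begin{enumerate}
\item[(a)] If $N\in\S^{n,2}$, then a signed permutation of the coordinates makes $(u,v)$ positive.
\item[(b)] If $(u,v)$ is positive and the cyclic blocks of $N$ are psd, then $N\in\S^{n,2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $(u_i,v_i)$ and $(u_j,v_j)$ were linearly dependent for some $i\ne j$, then a nonzero vector supported on $\{i,j\}$ would lie in $\{u,v\}^\perp$, where $N$ is negative. So these $n$ planar vectors are pairwise independent. Change signs so that their arguments lie in $[0,\pi)$, and sort them.

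(b) Write $N_{ij}=\langle y_i,y_j\rangle-\langle y_i',y_j'\rangle$ with $y_i=(\sqrt{\beta_1}u_i,\sqrt{\beta_2}v_i)$ and $y_i'\in\RR^{n-2}$. The block on $\{i,j\}$ is psd if and only if
\begin{equation}\label{eq:lip}
|sy_i'+ty_j'|\le|sy_i+ty_j|\qquad\text{for all }s,t\in\RR.
\end{equation}
By positivity, the vectors $y_1,\dots,y_n,-y_1,\dots,-y_n$ go once around the origin in this order, and they cut the plane into $2n$ convex sectors. Let $F:\RR^2\to\RR^{n-2}$ be linear on each sector, with $F(\pm y_i)=\pm y_i'$. By \eqref{eq:lip} for the cyclic blocks, each linear piece has norm at most $1$. Since $F$ is continuous, it is $1$-Lipschitz. Comparing $F(sy_i)$ with $F(-ty_j)$ gives \eqref{eq:lip} for all $i,j$.
\end{proof}

For $a\in\RR^n_{>0}$ and $b\in\RR^n$, the \emph{Jacobi pair} $J_\pm$ consists of the matrices
\[
J_\pm=\sum_{i=1}^nb_i\e_i\e_i^\top-\sum_{i=1}^{n-1}a_i(\e_i\e_{i+1}^\top+\e_{i+1}\e_i^\top)\mp a_n(\e_1\e_n^\top+\e_n\e_1^\top).
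\]
They represent one periodic Jacobi operator with periodic ($J_+$) and antiperiodic ($J_-$) boundary conditions. Only the two $n$-cycles in the expansion of the determinant depend on the sign of the corner, so
\begin{equation}\label{eq:det}
\det(J_--zI)=\det(J_+-zI)+4A,\qquad A=a_1\cdots a_n.
\end{equation}
We call the pair \emph{normalized} if $\lambda_{\min}(J_+)=0$. The next lemma is an instance of the compound matrix method of Gantmacher and Krein \cite{GK}.

\begin{lemma}\label{lem:perron}
Let $u,v$ be orthonormal eigenvectors of $J_-$. They belong to the two smallest eigenvalues, counted with multiplicity, if and only if $(u,v)$ or $(u,-v)$ is positive.
\end{lemma}
\begin{proof}
Consider the symmetric operator $y\wedge y'\mapsto J_-y\wedge y'+y\wedge J_-y'$ on $\bigwedge^2\RR^n$. Its eigenvalues are the sums of two eigenvalues of $J_-$, and $u\wedge v$ is an eigenvector. In the basis $\e_i\wedge\e_j$, $i<j$, its matrix is irreducible and has nonpositive off-diagonal entries. For the corner terms this holds because the factor $+a_n$ comes with one transposition. By the Perron--Frobenius theorem the smallest eigenvalue is simple, and an eigenvector belongs to it exactly when its entries are all positive or all negative.
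\end{proof}

\begin{lemma}\label{lem:normalized}
Let $J_\pm$ be normalized. Then $J_-$ is positive definite, its spectrum $\nu$ is admissible, and $\det(J_+-zI)=4A\,(p_\nu(z)-1)$. Moreover, $\tr(J_-N)\ge0$ for every $N\in\S^{n,2}$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, the kernel of $J_+$ is spanned by a vector $\psi$ with positive entries. The equation $J_+\psi=0$ gives
\[
J_-=\sum_{i=1}^{n-1}a_i\psi_i\psi_{i+1}\,\omega_i\omega_i^\top+a_n\psi_n\psi_1\,\omega_n\omega_n^\top,
\qquad \omega_i=\frac{\e_i}{\psi_i}-\frac{\e_{i+1}}{\psi_{i+1}}\ \ (i<n),\quad\omega_n=\frac{\e_n}{\psi_n}+\frac{\e_1}{\psi_1}.
\]
The vectors $\omega_i$ span $\RR^n$, and each has two nonzero entries. This proves definiteness and the trace inequality. By \eqref{eq:det} we have $\det J_-=4A$, and the formula for $\det(J_+-zI)$ follows. This polynomial is real-rooted because $J_+$ is symmetric.
\end{proof}

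The converse is the classical inverse spectral theorem for periodic Jacobi matrices \cite{vM,Fer}. Since we need it in the presence of multiple eigenvalues, we include a proof in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:inverse}
Every admissible vector is the spectrum of $J_-$ for some normalized Jacobi pair.
\end{proposition}

The next two propositions are the core of the paper. The first will give the necessity of our criterion.

\begin{proposition}\label{prop:cert}
Let $(u,v)$ be a positive pair and $x\in\RR^2_{>0}$. There is a normalized Jacobi pair with $J_-u=x_1u$ and $J_-v=x_2v$. The numbers $x_1,x_2$ are the two smallest eigenvalues of $J_-$.
\end{proposition}
\begin{proof}
Put $r_i=(u_i,v_i)$, $r_0=-r_n$, $r_{n+1}=-r_1$ and $a_0=a_n$. The numbers $\Delta_i=\det(r_i,r_{i+1})$ are positive, and $\Delta_0=\Delta_n$. The two eigenvector equations say that
\[
b_ir_i=a_{i-1}r_{i-1}+a_ir_{i+1}+(x_1u_i,x_2v_i),\qquad 1\le i\le n.
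\]
The $i$-th equation can be solved for $b_i$ exactly when its right side is parallel to $r_i$, that is, when
\[
a_i\Delta_i-a_{i-1}\Delta_{i-1}=(x_1-x_2)u_iv_i.
\]
Since $\sum_iu_iv_i=0$, this cyclic system has the solutions
\[
a_i=\frac1{\Delta_i}\Bigl(\sigma+(x_1-x_2)\sum_{k\le i}u_kv_k\Bigr),\qquad\sigma\in\RR.
\]
We obtain matrices $J_\pm(\sigma)$ that depend affinely on $\sigma$. Let $\sigma_0$ be the value at which $\min_ia_i=0$. For $\sigma>\sigma_0$ they form a Jacobi pair, and by Lemma~\ref{lem:perron} the two smallest eigenvalues of $J_-(\sigma)$ are $x_1,x_2$.

At $\sigma_0$ we have $A=0$. So \eqref{eq:det} and continuity give
\[
\lambda_{\min}(J_+(\sigma_0))=\lambda_{\min}(J_-(\sigma_0))=\min(x_1,x_2)>0.
\]
As $\sigma\to\infty$, the matrices $J_\pm(\sigma)/\sigma$ tend to a Jacobi pair $K_\pm$ with $K_-u=K_-v=0$. Lemma~\ref{lem:perron} gives $\lambda_{\min}(K_-)=0$. Applying Lemma~\ref{lem:normalized} to $K_\pm-\lambda_{\min}(K_+)I$, we get $\lambda_{\min}(K_+)<0$. Hence $\lambda_{\min}(J_+(\sigma))$ is negative for large $\sigma$, and it vanishes for some $\sigma>\sigma_0$.
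\end{proof}

The second proposition builds $2$-locally psd matrices from \emph{closed gaps}, that is, from double eigenvalues of $J_+$.

\begin{proposition}\label{prop:constr}
Let $J_\pm$ be normalized, and let $J_-$ have spectrum $\nu\in\F_n(x)$. Consider
\begin{equation}\label{eq:f}
f(z)=\sum_jw_j\Bigl(\frac1z-\frac1{z-\xi_j}\Bigr)=\sum_j\frac{w_j\xi_j}{z(\xi_j-z)},
\end{equation}
where the $\xi_j$ are multiple roots of $p_\nu-1$ and the $w_j$ are real numbers with $\sum_jw_j\ge0$. If $f(\nu_1),f(\nu_2)>0$ and $f(\nu_k)<0$ for $k\ge3$, then $f(J_-)\in\S^{n,2}$.
\end{proposition}
\begin{proof}
Differentiate \eqref{eq:det} with respect to $(a,b)$ in an arbitrary direction, denoted by a dot. At $z=0$ and at $z=\xi_j$ we have $\det(J_--zI)=4A$, so Jacobi's formula gives
\[
4A\,\tr\bigl((J_--zI)^{-1}\dot J_-\bigr)=\tr\bigl(\adj(J_+-zI)\,\dot J_+\bigr)+4\dot A.
\]
At $z=\xi_j$ the symmetric matrix $J_+-zI$ has corank at least $2$, so its adjugate is zero. At $z=0$ the adjugate is $4A\kappa\,\psi\psi^\top$, where $\psi$ spans $\ker J_+$ and $\kappa>0$. Subtracting the two identities, we find that $R_j=J_-^{-1}-(J_--\xi_jI)^{-1}$ satisfies
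\[
\tr(R_j\dot J_-)=\kappa\,\psi^\top\dot J_+\psi .
\]
As the direction is arbitrary,
\[
(R_j)_{ii}=\kappa\psi_i^2,\qquad(R_j)_{i,i+1}=\kappa\psi_i\psi_{i+1}\ \ (i<n),\qquad(R_j)_{1n}=-\kappa\psi_1\psi_n.
\]
So the cyclic blocks of $R_j$ are psd and do not depend on $j$. Therefore the cyclic blocks of $f(J_-)=\sum_jw_jR_j$ are psd. By Lemma~\ref{lem:perron}, the two positive eigenvalues of $f(J_-)$ have a positive pair of eigenvectors. Lemma~\ref{lem:cyclic}(b) completes the proof.
\end{proof}

\section{Description of the spectra of maximal inertia}\label{sec:main}

We begin with the shape of the set of admissible vectors. Split $\{1,\dots,n\}$ into consecutive groups $B_1=\{1,2\}$, $B_2=\{3,4\},\dots,B_{m+1}$, where the last group is a singleton if $n$ is odd. Let $\Omega$ be the set of $\nu\in\RR^n_{>0}$ such that, for $1\le j\le m$, the \emph{$j$-th gap}
\[
\Bigl(\max_{k\in B_j}\nu_k,\ \min_{k\in B_{j+1}}\nu_k\Bigr)
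\]
is a nonempty interval. On this interval $p_\nu$ is positive, and $\log p_\nu$ has negative second derivative and tends to $-\infty$ at both ends. Let $\xi_j$ be the point where it is largest, and put $g_j(\nu)=\log p_\nu(\xi_j)$. Both $\xi_j$ and $g_j$ are analytic functions on $\Omega$.

\begin{lemma}\label{lem:gaps}
A positive vector with $\max(\nu_1,\nu_2)\le\nu_3\le\dots\le\nu_n$ is admissible if and only if $\nu\in\Omega$ and $g_1,\dots,g_m\ge0$. In that case the multiple roots of $p_\nu-1$ are the $\xi_j$ with $g_j=0$, and they are double.

In the coordinates $\ell_k=\log\nu_k$ the set $\Omega$ is convex, each $g_j$ is concave, and
\begin{equation}\label{eq:grad}
\frac{\partial g_j}{\partial\ell_k}=\frac{\xi_j}{\nu_k-\xi_j}.
\end{equation}
\end{lemma}
\begin{proof}
To the left of all $\nu_k$, the polynomial $p_\nu-1$ has only the simple root $0$. To their right it has one simple root if $n$ is even, and none if $n$ is odd. Between the two members of a group we have $p_\nu\le0$. The $j$-th gap contains two roots, counted with multiplicity, if it is nonempty and $g_j\ge0$, and none otherwise. So there are $n$ real roots exactly when every gap contains two. These two coincide exactly when $g_j=0$.

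The function $h(t)=\log|1-\exp t|$ is concave on each of the half-lines $t<0$ and $t>0$. We have $g_j=\max_\eta\sum_kh(\eta-\ell_k)$, where $\exp\eta$ ranges over the $j$-th gap. The pairs $(\eta,\ell)$ that occur form a convex set on which no $\eta-\ell_k$ changes sign. So $g_j$ is a partial maximum of a jointly concave function, and is concave. Differentiating at the maximizer gives \eqref{eq:grad}.
\end{proof}

For $x\in\RR^2_{>0}$ define
\[
\Psi_c(x)=\min_{\nu\in\F_n(x)}\ \sum_{k=3}^nc_k\nu_k.
\]

\begin{lemma}\label{lem:kkt}
The minimum is attained at a unique vector $\nu(x)$. A vector $\nu\in\F_n(x)$ equals $\nu(x)$ if and only if there are $w_1,\dots,w_m\ge0$ with $w_jg_j(\nu)=0$ such that the function $f$ in \eqref{eq:f} satisfies
\begin{equation}\label{eq:kkt}
f(\nu_k)=-c_k\qquad(3\le k\le n).
\end{equation}
For given $\nu$, the system \eqref{eq:kkt} has at most one solution $w\in\RR^m$. At the minimizer, the vector
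\[
\beta(x)=\bigl(f(x_1),f(x_2)\bigr)
\]
has positive entries and satisfies $\beta(x)\cdot x=\Psi_c(x)$.
\end{lemma}
\begin{proof}
Set $\nu_k=R^{j-1}$ for $k\in B_j$, $j\ge2$. As $R\to\infty$ we have $p_\nu(R^j/2)\to\infty$ for $1\le j\le m$. So some point of $\F_n(x)$ has all $g_j>0$. The set $\F_n(x)$ is closed and the objective has bounded sublevel sets on it, so the minimum is attained.

Sorting the entries within a group preserves admissibility and does not increase the objective. We may therefore minimize over all $\nu\in\Omega$ with $(\nu_1,\nu_2)=x$ and $g_1,\dots,g_m\ge0$. In logarithmic coordinates this is a convex program with a strictly convex objective and a strictly feasible point. So the minimizer is unique, and it is characterized by the Karush--Kuhn--Tucker conditions \cite[Section~28]{Roc}. By \eqref{eq:grad}, stationarity reads $c_k\nu_k=\sum_jw_j\xi_j/(\nu_k-\xi_j)$, which is \eqref{eq:kkt}.

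The equations with $k=3,5,\dots,2m+1$ determine $w$, because the Cauchy matrix $\bigl(1/(\nu_{2i+1}-\xi_j)\bigr)_{i,j=1}^m$ is invertible. Since $w\ne0$ and $x_1,x_2<\xi_1$, both $f(x_1)$ and $f(x_2)$ are positive. Finally, $p_\nu'(\xi_j)=0$ gives
\[
\beta(x)\cdot x-\Psi_c(x)=\sum_{k=1}^n\nu_kf(\nu_k)=\sum_jw_j\xi_j\sum_{k=1}^n\frac1{\xi_j-\nu_k}=0.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:inv}, every spectrum of maximal inertia in $\lambda(\S^{n,2})$ is a permutation of a vector $(\beta,-c)$ with $\beta\in\RR^2_{>0}$.

\begin{theorem}\label{thm:2}
Let $\beta\in\RR^2_{>0}$ and $c_3\ge\dots\ge c_n>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\beta_1,\beta_2,-c_3,\dots,-c_n)\in\lambda(\S^{n,2})$.
\item[(ii)] $\beta\cdot x\ge\Psi_c(x)$ for all $x\in\RR^2_{>0}$.
\item[(iii)] $\beta=\tau\beta(x)$ for some $x\in\RR^2_{>0}$ and $\tau\ge1$.
\end{enumerate}
Such a point lies on the boundary of $\lambda(\S^{n,2})$ if and only if $\beta=\beta(x)$ for some $x$, and if and only if equality holds in {\rm(ii)} for some $x$.
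\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $N\in\S^{n,2}$ have this spectrum, with orthonormal eigenvectors $u,v$ for $\beta_1,\beta_2$. By Lemma~\ref{lem:cyclic}(a) we may assume that $(u,v)$ is positive. Take the Jacobi pair of Proposition~\ref{prop:cert}. By Lemma~\ref{lem:normalized} the spectrum $\nu$ of $J_-$ lies in $\F_n(x)$. Both $J_-$ and $N$ preserve $\{u,v\}^\perp$, where their eigenvalues are $\nu_k$ and $-c_k$ for $k\ge3$. Lemma~\ref{lem:normalized} and \eqref{eq:trace} give
\begin{equation}\label{eq:chain}
0\le\tr(J_-N)\le\beta\cdot x-\sum_{k=3}^nc_k\nu_k\le\beta\cdot x-\Psi_c(x).
\end{equation}

(iii)$\Rightarrow$(i). By Proposition~\ref{prop:inverse}, choose a normalized pair such that $J_-$ has spectrum $\nu(x)$. Let $f$ be the function of Lemma~\ref{lem:kkt}. Only double roots of $p_\nu-1$ carry positive weight in $f$. So Proposition~\ref{prop:constr} gives $f(J_-)\in\S^{n,2}$, and this matrix has spectrum $(\beta(x),-c)$. If $u,v$ are its orthonormal eigenvectors for $\beta_1(x),\beta_2(x)$, then
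\begin{equation}\label{eq:realize}
f(J_-)+(\tau-1)\bigl(\beta_1(x)uu^\top+\beta_2(x)vv^\top\bigr)
\end{equation}
lies in $\S^{n,2}$ and has the required spectrum.

(ii)$\Rightarrow$(iii). We first show that $\beta(x)$ is continuous. The two implications already proved give $\beta(x)\cdot y\ge\Psi_c(y)$ for all $x,y$, with equality for $y=x$. Thus $\Psi_c$ is a minimum of linear functions, so it is concave and continuous on $\RR^2_{>0}$. If $x^{(l)}\to x$, then the vectors $\nu(x^{(l)})$ are bounded, and each of their limit points lies in $\F_n(x)$ and has value $\Psi_c(x)$. By uniqueness, $\nu(x)$ is continuous. Then so are the points $\xi_j$, the solution $w$ of the Cauchy system, and $\beta(x)$.

Next let $x=(\varepsilon,1)$ with $0<\varepsilon<1$, and write $\nu=\nu(x)$. From $p_\nu'(\xi_1)=0$ we get
\[
\frac1{\xi_1-1}\le\sum_{k=3}^n\frac1{\nu_k-\xi_1}\le\frac n{\nu_3-\xi_1}.
\]
The factors of $p_\nu(\xi_1)$ with $k\ge4$ lie in $(0,1)$, and $\xi_1<\nu_3$. Hence
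\[
1\le p_\nu(\xi_1)\le\frac{\xi_1}\varepsilon\,(\xi_1-1)\,\frac{\nu_3-\xi_1}{\nu_3}\le\frac{n(\xi_1-1)^2}\varepsilon .
\]
Now \eqref{eq:f} yields
\[
\beta_1(x)\ge\frac1\varepsilon\sum_jw_j,\qquad
\beta_2(x)\le\frac{\xi_1}{\xi_1-1}\sum_jw_j\le\Bigl(1+\sqrt{n/\varepsilon}\Bigr)\sum_jw_j.
\]
So $\beta_1(x)/\beta_2(x)\to\infty$ as $\varepsilon\to0$. By symmetry and continuity, this ratio takes every positive value. We can therefore write $\beta=\tau\beta(x)$ with $\tau>0$. Then (ii) gives $\tau\Psi_c(x)=\beta\cdot x\ge\Psi_c(x)$, so $\tau\ge1$.

It remains to identify the boundary. If $\tau>1$, then all $2\times2$ principal submatrices of \eqref{eq:realize} are positive definite, because the vectors $(u_i,v_i)$ are pairwise independent. Its spectrum is then an interior point. So a boundary point has $\tau=1$, and this gives equality in (ii). Conversely, if equality holds in (ii) for some $x$, then any decrease of $\beta$ violates (ii), so the point is on the boundary.
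\end{proof}

\begin{theorem}\label{thm:n-2}
Let $\lambda_1,\lambda_2<0$ and $\lambda_3\le\dots\le\lambda_n$. Then $\lambda\in\lambda(\S^{n,n-2})$ if and only if $\lambda_3>0$ and for every $x\in\RR^2_{>0}$ there is $\nu\in\F_n(x)$ with
\[
\frac{\nu_1}{\lambda_1}+\dots+\frac{\nu_n}{\lambda_n}\le0.
\]
If $\lambda_3>0$, then $\lambda$ is a boundary point of $\lambda(\S^{n,n-2})$ if and only if
\begin{equation}\label{eq:boundary}
\frac1{\lambda_k}=\sum_jw_j\Bigl(\frac1{\nu_k-\xi_j}-\frac1{\nu_k}\Bigr)\qquad(1\le k\le n)
\end{equation}
for some $x$, some $\nu\in\F_n(x)$, some double roots $\xi_j$ of $p_\nu-1$, and some $w_j>0$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:inv} shows that $\lambda_3>0$ is necessary. Given this, it also shows that $\lambda\in\lambda(\S^{n,n-2})$ if and only if $(-1/\lambda_k)_k\in\lambda(\S^{n,2})$. Apply Theorem~\ref{thm:2} with $\beta_i=-1/\lambda_i$ and $c_k=1/\lambda_k$. By Lemma~\ref{lem:kkt}, equation \eqref{eq:boundary} says precisely that $\nu=\nu(x)$ and $\beta=\beta(x)$.
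\end{proof}

\begin{remark}
If only the first gap is closed, then \eqref{eq:boundary} becomes $\lambda_k=\nu_k(\nu_k-\xi_1)$ up to a positive factor, and the extremal matrix is the cyclic pentadiagonal matrix $J_-(J_--\xi_1I)$.

For $n=4$ there is no other gap. Writing $\xi=\xi_1$ and $P=\nu_1\nu_2\nu_3\nu_4$, we have $\prod_k(z-\nu_k)=z(z-\xi)^2(z-E)+P$ for some $E$. Eliminating $z$ from $y=z(z-\xi)$ gives
\[
\prod_{k=1}^4(y-\lambda_k)=y^4+E(\xi-E)y^3+2Py^2+P\xi Ey+P^2.
\]
Thus $e_2=2P$ and $e_4=P^2$, and we recover the boundary $e_2^2=4e_4$ of \cite[Theorem~2.6]{ABDLR}.
\end{remark}

The next consequence extends the linear bound announced in \cite[Section~4]{ABDLR} from equal to arbitrary positive eigenvalues.

\begin{corollary}
If $\lambda\in\lambda(\S^{n,n-2})$ and $\lambda_1,\lambda_2<0$, then
\[
|\lambda_1|+|\lambda_2|<\Bigl(\sum_{k=3}^n\frac1{\lambda_k}\Bigr)^{-1}.
\]
Consequently, the convex hull of $\lambda(\S^{n,n-2})$ is generated by its points with at most one negative entry.
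\end{corollary}
\begin{proof}
Let $\nu\in\F_n(x)$. Dropping the factors with $k\ge4$ from $p_\nu(\xi_1)\ge1$ shows that the cubic $\prod_{k\le3}(1-z/\nu_k)-1$ is positive at $\xi_1$. So it has two distinct roots in the first gap, besides the root $0$. Up to a positive factor, the discriminant of its quadratic factor is
\[
\bigl(\nu_3-(\sqrt{x_1}+\sqrt{x_2})^2\bigr)\bigl(\nu_3-(\sqrt{x_1}-\sqrt{x_2})^2\bigr).
\]
Hence $\nu_k>(\sqrt{x_1}+\sqrt{x_2})^2$ for all $k\ge3$. Theorem~\ref{thm:n-2} with $x=(\lambda_1^2,\lambda_2^2)$ now gives the inequality.

It follows that $(\lambda_1+\lambda_2,\lambda_3,\dots,\lambda_n)$ lies in $H(e_{n-2})\subset\RR^{n-1}$, which equals $\lambda(\S^{n-1,n-2})$ by \cite[Theorem~2.2]{BDSS}. Inserting a zero in the first or the second position gives two points of $\lambda(\S^{n,n-2})$, and $\lambda$ lies between them.
\end{proof}

\section{Zolotarev polynomials and $\L_{n,n-2}$}\label{sec:zol}

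Let $\nu\in\F_n(x)$. We call $p=p_\nu$ a \emph{Zolotarev polynomial for $x$} if all of $\xi_1,\dots,\xi_m$ are double roots of $p-1$ and $\nu$ is constant on each of $B_2,\dots,B_{m+1}$. This means that every critical value of $2p-1$ except possibly the first equals $\pm1$. Up to an affine change of variable, $2p-1$ is then one of the classical polynomials of Zolotarev \cite{Akh}, or the Chebyshev polynomial if $x_1=x_2$.

Let $\gamma$ be the smallest critical point of $p$, and let $E$ be the largest root of $p(p-1)$. Put $\theta=(\gamma-x_1)/(x_2-x_1)$, or $\theta=1/2$ if $x_1=x_2$.

\begin{proposition}\label{prop:zol}
Let $c=(1,\dots,1)$. For each $x\in\RR^2_{>0}$ there is exactly one Zolotarev polynomial, namely $p_{\nu(x)}$, and
\begin{equation}\label{eq:zol}
\beta_1(x)=\frac{n\theta\,(E+x_1-x_2)}{2x_1}-1,\qquad
\beta_2(x)=\frac{n(1-\theta)(E+x_2-x_1)}{2x_2}-1.
\end{equation}
\end{proposition}
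\begin{proof}
Let $\nu=\nu(x)$. The strictly convex program in the proof of Lemma~\ref{lem:kkt} is now symmetric within each of $B_2,\dots,B_{m+1}$, so $\nu$ is constant on these groups. By \eqref{eq:kkt}, the function
\[
z+zf(z)=z+\sum_j\frac{w_j\xi_j}{\xi_j-z}
\]
vanishes at $\nu_3,\nu_5,\dots,\nu_{2m+1}$. It is positive at $0$ and strictly increasing on every interval without a pole. So it has a pole in $(0,\nu_3)$ and a pole between any two of these zeros. Hence all $w_j$ are positive, all $g_j$ vanish, and $p_\nu$ is a Zolotarev polynomial.

Conversely, let $p=p_\nu$ be any Zolotarev polynomial for $x$. Put
\[
U=\prod_{j=1}^m(z-\nu_{2j+1}),\qquad V=\prod_{j=1}^m(z-\xi_j),\qquad\zeta=\sum_{j=1}^m(\xi_j-\nu_{2j+1})<0,
\]
and define $f$ by
\[
1+f(z)=\frac{(z-\zeta)\,U(z)}{z\,V(z)}.
\]
The choice of $\zeta$ makes $f(z)=O(z^{-2})$, so the residues of $f$ sum to zero. Since $\xi_1<\nu_3<\xi_2<\dots<\xi_m<\nu_{2m+1}$, the residue at each $\xi_j$ is negative. Thus $f$ has the form \eqref{eq:f} with all $w_j>0$, and it satisfies \eqref{eq:kkt}. By Lemma~\ref{lem:kkt}, $\nu=\nu(x)$ and $\beta_i(x)=f(x_i)$.

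To evaluate $f$, let $\rho=1$ if $n$ is even and $\rho=z-E$ if $n$ is odd. With $\kappa$ the leading coefficient of $p$, counting roots gives
\[
p=\kappa(z-x_1)(z-x_2)\frac{U^2}\rho,\qquad p-1=\kappa z(z-E)\frac{V^2}\rho,\qquad p'=n\kappa(z-\gamma)\frac{UV}\rho.
\]
The roots of $p$ and of $p-1$ have the same sum, so $2\zeta=x_1+x_2-E$. Comparing the first and third formulas at $x_1$ and $x_2$ gives $U(x_1)/V(x_1)=n\theta$ and $U(x_2)/V(x_2)=n(1-\theta)$. Here we compare $p'$ if $x_1\ne x_2$, and $p''$ if $x_1=x_2$. This proves \eqref{eq:zol}.
\end{proof}

\begin{theorem}\label{thm:slice}
For $n\ge4$, the set $\L_{n,n-2}$ consists of the following points:
\begin{enumerate}
\item[(a)] the points $(s,t)$ with $\max(s,t)\ge0$ and $1+(n-2)(s+t)+\binom{n-2}2st\ge0$;
\item[(b)] the points $-\tau\bigl(1/\beta_1(x),\,1/\beta_2(x)\bigr)$ with $0<\tau\le1$ and $x\in\RR^2_{>0}$, where $\beta(x)$ is given by \eqref{eq:zol}.
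\end{enumerate}
\end{theorem}
\begin{proof}
For $s,t<0$ this follows from Lemma~\ref{lem:inv}, Theorem~\ref{thm:2} and Proposition~\ref{prop:zol}.

Now let $s\ge0$ and $d=n-2$. The polynomial in (a) is $e_d(1,\dots,1,s,t)$, so the inequality is necessary. It is strictly increasing in $t$, so for sufficiency we may assume equality. Then $t<0$. We adapt the construction used in \cite[Section~4]{ABDLR} for $d=2$. Let $y=-dst/2\ge0$ and $D=\diag(1,\dots,1,\sqrt y)$. The matrix $D(I-\frac1d\mathbf1\mathbf1^\top)D$ lies in $\S^{n,d}$ and has the eigenvalue $1$ at least $n-2$ times. Its other two eigenvalues have product $-2y/d=st$ and sum $((d-1)y-1)/d=s+t$. So they are $s$ and $t$.
\end{proof}

\begin{remark}
For $x_1=x_2$ we have $2p-1=T_n(1-2z/E)$ and $x_1=E\sin^2\frac\pi{2n}$. Then \eqref{eq:zol} gives the boundary point
\[
s=t=-\frac{2-2\cos\frac\pi n}{n-2+2\cos\frac\pi n},
\]
which was obtained in \cite[Remark~3.5]{ABDLR} from the regular $n$-gon.
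\end{remark}

\section{No basic semialgebraic description for $n\ge5$}\label{sec:basic}

For $n\ge5$ there is a second gap, and the boundary changes its equation when this gap closes. We show that one of the resulting pieces continues analytically into the interior.

\begin{lemma}\label{lem:piece}
Let $n\ge5$. There are a connected analytic manifold $\U$ of dimension $n-1$, nonempty open subsets $\U_+,\U_-$, and an analytic map $\phi:\U\to\RR_{>0}^2\times\RR^{n-2}_{<0}$ with the following properties. It maps $\U_+$ injectively into the boundary of $\lambda(\S^{n,2})$, and it maps $\U_-$ into the interior.
\end{lemma}
\begin{proof}
For large $R$, the polynomial
\[
p(z)=1-Rz(z-1)^2(z-2)^2\prod_{k=3}^{n-3}(1-z/k)
\]
has $n$ simple positive roots $\nu^0_1<\dots<\nu^0_n$: two near each of $1$ and $2$, and one near each of $0,3,\dots,n-3$. The vector $\nu^0$ is admissible. It has $\xi_1=1$, $\xi_2=2$, $g_1=g_2=0$, and $g_j>0$ for $j\ge3$. The function $1/(z(1-z))$ is negative and strictly increasing on $(1,\infty)$. Its values at $\nu^0_1$ and $\nu^0_2$ are positive, of orders $R$ and $\sqrt R$, so they are distinct.

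Let $\U$ be a small connected neighbourhood of $(\nu^0,1,0)$ in
\[
\{(\nu,w_1,w_2)\mid g_1(\nu)=g_2(\nu)=0,\ \nu_1=\nu^0_1\}.
\]
This is an analytic manifold of dimension $n-1$, since by \eqref{eq:grad} the derivatives of $(g_1,g_2)$ in $(\ell_3,\ell_5)$ form an invertible matrix. Let $\U_\pm$ be the part where $\pm w_2>0$. With $f$ as in \eqref{eq:f} and $w_j=0$ for $j\ge3$, put
\[
\phi=(f(\nu_1),\dots,f(\nu_n))=(\beta,-c).
\]
If $\U$ is small enough, then $\nu$ is admissible, $w_1+w_2>0$, the entries of $\phi$ are distinct, $\beta_1,\beta_2>0$, and $c_3>\dots>c_n>0$. Choose a normalized pair such that $J_-$ has spectrum $\nu$. Then $N=f(J_-)\in\S^{n,2}$ by Proposition~\ref{prop:constr}.

\emph{Claim: if $\beta\cdot y=\Psi_c(y)$, then $\nu(y)$ is a positive multiple of $\nu$.}

Let $(u,v)$ be a positive pair of eigenvectors of $J_-$ for $\nu_1,\nu_2$. Let $J'_\pm$, with off-diagonal parameters $a'$, be the pair that Proposition~\ref{prop:cert} attaches to $(u,v)$ and $y$. Equality holds throughout \eqref{eq:chain}, so $J'_-$ has spectrum $\nu(y)$ and commutes with $N$. Since $N$ has simple spectrum, $J_-$ is a polynomial in $N$, and $J_-'$ commutes with $J_-$.

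For $n\ge5$ the $(i,i+2)$ entry of the commutator is $\pm(a_ia'_{i+1}-a'_ia_{i+1})$, with indices modulo $n$. Hence $a'=\tau a$ for some $\tau>0$. The diagonal matrix $J'_--\tau J_-=J'_+-\tau J_+$ commutes with the irreducible matrix $J_-$, so it is scalar. It is zero because both pairs are normalized. This proves the claim.

Suppose $w_2<0$ and $\phi$ is a boundary point. By Theorem~\ref{thm:2}, the claim and homogeneity, $\nu$ is a minimizer. By Lemma~\ref{lem:kkt}, the unique solution $w$ of \eqref{eq:kkt} is then nonnegative, a contradiction. So $\phi(\U_-)$ lies in the interior.

If $w_2>0$, then Lemma~\ref{lem:kkt} shows that $\nu$ is a minimizer and $\beta=\beta(\nu_1,\nu_2)$. So $\phi$ is a boundary point. By the claim, $\phi$ determines $\nu$ up to scaling. Since $\nu_1$ is fixed, it determines $\nu$, and then $w$.
\end{proof}

\begin{theorem}\label{thm:basic}
For $n\ge5$, neither $\lambda(\S^{n,2})$ nor $\lambda(\S^{n,n-2})$ has the form $\{P_1\ge0,\dots,P_r\ge0\}$ with polynomials $P_i$.
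\end{theorem}
\begin{proof}
Let $X$ be one of the two sets, and suppose it has this form with all $P_i\ne0$. Take $\phi$ from Lemma~\ref{lem:piece}. In the second case replace each entry $\phi_k$ by $-1/\phi_k$. By Lemma~\ref{lem:inv}, the conclusions about $\U_\pm$ then hold for $X$.

The polynomials vanishing on $\phi(\U)$ form a prime ideal, because $\U$ is connected and $\phi$ is analytic. This ideal contains $P_1\cdots P_r$, which vanishes on the boundary of $X$. Being injective on $\U_+$, the map $\phi$ has rank $n-1$ somewhere. So the ideal has height one and is generated by an irreducible polynomial $Q$.

Write $P_i=Q^{k_i}R_i$ with $Q\nmid R_i$. Choose points $\mu_\pm\in\phi(\U_\pm)$ at which $\nabla Q$ and all $R_i$ are nonzero. Near the interior point $\mu_-$, the polynomial $Q$ changes sign while no $P_i$ does. So every $k_i$ is even.

The points $\mu_++t\mathbf1$ with $t>0$ are interior to $X$. Hence there are points of $X$ with $Q\ne0$ arbitrarily close to $\mu_+$, and so $R_i(\mu_+)>0$ for all $i$. Then all $P_i$ are nonnegative in a neighbourhood of $\mu_+$. This contradicts the fact that $\mu_+$ is a boundary point.
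\end{proof}

\section{Open Problems}\label{sec:open}

After Theorem~\ref{thm:n-2}, the only part of $\lambda(\S^{n,n-2})$ that is not known consists of the spectra with exactly one negative entry. For $n=4$ every such point of $H(e_2)$ occurs \cite{BDSS,Koz}. This fails for all $n\ge5$.

Indeed, choose $t<0$ so that $(t,1,1,2,\dots,2)$ is on the boundary of $H(e_{n-2})$. By \cite[Theorem~2.3]{BDSS}, an invertible matrix in $\S^{n,d}$ with $2<d<n-1$ whose $d\times d$ principal minors all vanish has the form $D(I-\frac1d\mathbf1\mathbf1^\top)D$ with $D$ diagonal and invertible. For such a matrix, an eigenvalue of multiplicity $r\ge2$ must appear $r+1$ times on the diagonal of $D^2$. Our point would need $3+(n-2)>n$ diagonal entries, so it is not in $\lambda(\S^{n,n-2})$.

\begin{problem}
For $n\ge5$, describe the points of $\lambda(\S^{n,n-2})$ with exactly one negative entry.
\end{problem}

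For $d=2$ and $n\ge5$, the slice $\L_{n,2}$ does not meet the region of maximal inertia. Our results therefore leave open the polygon conjectures of \cite[Section~5]{ABDLR}.

Our proof uses that $n$ pairwise independent vectors in the plane have only one order type, up to signs and relabelling. With $d\ge3$ positive eigenvalues there are many order types, so a first step would be to fix one.

\begin{problem}
For $3\le d\le n-3$, describe the spectra of the matrices of maximal inertia in $\S^{n,d}$ whose positive eigenvectors span a point of the totally positive Grassmannian.
\end{problem}

\appendix

\section{Proof of Proposition \ref{prop:inverse}}\label{sec:app}

We follow the bordered matrix approach of Boley and Golub \cite{BG}.

Let $\nu$ be admissible, and put $\chi_-(z)=\prod_k(\nu_k-z)$ and $\chi_+=\chi_--\chi_-(0)$. These real-rooted polynomials have the same derivative, which we write as $-n\,\Pi$ with $\Pi(z)=\prod_{k=1}^{n-1}(\mu_k-z)$. The $\mu_k$ are distinct. Indeed, a multiple root of the derivative of a real-rooted polynomial is a root of that polynomial, and $\chi_+,\chi_-$ have no common root.

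The functions $\chi_\pm/\chi_\pm'$ map the upper half-plane to itself, so their residues are nonpositive. Therefore
\[
\frac{\chi_\pm(z)}{\Pi(z)}=b-z-\sum_{k=1}^{n-1}\frac{y_{\pm,k}^2}{\mu_k-z}
\]
for some $y_\pm\in\RR^{n-1}$ and the same $b\in\RR$. With $D=\diag(\mu_1,\dots,\mu_{n-1})$, the matrices
\[
X_\pm=\begin{bmatrix}D&y_\pm\\ y_\pm^\top&b\end{bmatrix}
\]
satisfy $\det(X_\pm-zI)=\chi_\pm(z)$. Let $y=(y_+-y_-)/2$ and $y'=(y_++y_-)/2$. Subtracting the two expansions gives
\[
\frac{\chi_-(0)}{\Pi(z)}=4\sum_{k=1}^{n-1}\frac{y_ky'_k}{\mu_k-z}.
\]
The left side has a pole at every $\mu_k$, so $y$ and $y'$ have no zero entry. It is also $O(z^{1-n})$ at infinity, so $y'$ is orthogonal to $y,Dy,\dots,D^{n-3}y$.

Apply the Gram--Schmidt process to the basis $y,Dy,\dots,D^{n-2}y$ of $\RR^{n-1}$. In the new basis $D$ is tridiagonal with nonzero off-diagonal entries, $y$ is a multiple of the first basis vector, and $y'$ is a multiple of the last. Since $y_\pm=y'\pm y$, the matrices $X_\pm$ become cyclic tridiagonal and differ only in the sign of the corner entry.

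Change the signs of the basis vectors so that the entries $(i,i+1)$, $i<n$, are negative. The two matrices now form a Jacobi pair. As $\chi_--\chi_+>0$, identity \eqref{eq:det} shows that $X_+=J_+$ and $X_-=J_-$. The smallest root of $\chi_+$ is $0$, so the pair is normalized. \qed

\end{document}
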